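\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathfrak N}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathcal T}
\newcommand{\Dz}{\operatorname{Dz}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\eqnorm}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Dyadic trees and optimal uniformly convex renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the supremum of the moduli of convexity of the equivalent norms on a super-reflexive space $X$ is, up to constants, the reciprocal of the maximal height of the separated dyadic trees in its unit ball. Consequently, the Szlenk index of $L^2(X)$ in a theorem of Garc\'ia-Lirola and Raja can be replaced by the dentability index of $X$ itself. We characterize the functions dominated by the modulus of some equivalent norm through a condition on a single branch of each tree. We also determine exactly which moduli are guaranteed by a given growth of these indices. Quadratic growth turns out to be the only one that forces the existence of a best modulus.
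\end{abstract}

\maketitle

\section{Introduction}

By the work of James \cite{James} and Enflo \cite{Enflo}, a Banach space has an equivalent uniformly convex norm if and only if, for every $t>0$, its unit ball does not contain arbitrarily high $t$-separated dyadic trees. Pisier \cite{Pisier} proved that the modulus of convexity can then be taken of power type, using averages over martingales instead of heights of trees. Our purpose is to show that the heights already determine the optimal order of the modulus at each scale.

All spaces are real and have dimension at least two. For functions on $(0,1]$ we write $\phi\preceq\psi$ if $\phi\le C\psi$ for some constant $C$, and $\phi\sim\psi$ if also $\psi\preceq\phi$. A norm $\eqnorm{\cdot}$ is \emph{$\gamma$-equivalent} if $\gamma^{-1}\|x\|\le\eqnorm{x}\le\gamma\|x\|$, and $\delta_{\eqnorm{\cdot}}$ denotes its modulus of convexity. Raja \cite{Raja} associated with every super-reflexive space $X$ a submultiplicative function whose reciprocal is the $\preceq$-supremum of the moduli of all the equivalent norms. Up to equivalence (see \cite[Sections 1 and 2]{GLR}) this function is
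\[
\NN_X(t)=\inf\{\delta_{\eqnorm{\cdot}}(t)^{-1}:\ \eqnorm{\cdot}\text{ is a $2$-equivalent norm on }X\},
\]
and we adopt this formula as its definition. Garc\'ia-Lirola and Raja identified it in terms of the Szlenk index.

\begin{theo}[\cite{GLR}, Theorem 1.2]\label{th:GLR}
If $X$ is super-reflexive, then $\NN_X(t)\sim\Sz(B_{L^2(X)},t)$.
\end{theo}

Two smaller indices are defined in $X$ itself. One is the dentability index $\Dz(B_X,t)$, the number of times that all the open slices of diameter less than $t$ must be removed in order to exhaust $B_X$. The other comes from trees. A \emph{tree} in $X$ is a finite family $(x_s)$ indexed by a rooted tree of sequences of signs, in which each node $s$ either is a leaf or has two successors $s+$ and $s-$, with
\[
x_{s+}=x_s+h_s,\qquad x_{s-}=x_s-h_s .
\]
The vectors $h_s$ are the \emph{steps}, and a \emph{branch} is a path from the root to a leaf. Branches may have different lengths. Let $T_X(t)$ be the supremum of the numbers $n$ such that $B_X$ contains a tree whose steps have norm at least $t$ and whose branches all have $n$ steps. The following is our main result.

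\begin{theo}\label{th:main}
There is a universal constant $\kappa$ such that every super-reflexive space $X$ satisfies
\[
\kappa^{-1}\,T_X(4t)\le \NN_X(t)\le 12\,T_X(t/1000)\qquad(0<t\le 1/4).
\]
Moreover,
\[
\NN_X(t)\sim T_X(t)\sim\Dz(B_X,t)\sim\Sz(B_{L^2(X)},t).
\]
\end{theo}

In particular $T_X$ and $\Dz(B_X,\cdot)$ are submultiplicative up to a constant. The restriction on the dimension is needed, as $T_{\mathbb R}(t)\sim t^{-1}$ and $\Sz(B_{L^2},t)\sim t^{-2}$.

Uniformly convex norms were built from the dentability index by Lancien \cite{Lancien}. Grelier and Raja \cite{GR} compared the values of $t$ for which a convex set has trees of bounded height with those for which it supports a bounded $t$-uniformly convex function. We know of no earlier estimate of the modulus by either index that has the right order. The obstacle is that a modulus of convexity governs the \emph{average} over the branches of a tree, whereas $T_X$ and $\Dz$ only bound the \emph{shortest} branch. A related comparison, between sequential Rademacher averages and shattered trees, was obtained by chaining in \cite{BDR}. That bound is an entropy integral, which loses a logarithm in the case of quadratic growth.

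Our method handles all the scales at once. Call $\phi:(0,1]\to(0,\infty)$ \emph{attainable} on $X$ if $\phi\preceq\delta_{\eqnorm{\cdot}}$ for some equivalent norm. Pisier \cite{Pisier}, for powers, and Garling \cite{Garling}, for Orlicz functions with the $\Delta_2$ property, characterized attainability by a bound on the expectation of $\sum_n\phi(\|df_n\|)$ for bounded martingales $(f_n)$. It suffices to have that bound on one branch, and no regularity of $\phi$ is required.

\begin{theo}\label{th:branch}
Let $\phi:[0,1]\to[0,\infty)$ be nondecreasing and vanish only at $0$. Then $\phi$ is attainable on a Banach space $X$ if and only if there is $C$ such that every tree in $B_X$ has a branch along which $\sum_s\phi(\|h_s\|)\le C$.
\end{theo}

One would like to have a single norm that is optimal at every scale, that is, to know that $1/\NN_X$ is attainable. This holds if $\NN_X(t)\sim t^{-2}$ \cite[Theorem 1.5]{GLR}, but it fails for a space of Figiel, see \cite[Section 5]{GLR}. We find the exact loss. A \emph{profile} is a function $N:(0,1]\to[1,\infty)$ such that $N(1)=1$, $t^2N(t)$ is nonincreasing, and $N(st)\le A\,N(s)N(t)$ for some constant $A$. As we shall see, $T_X$ is equivalent to a profile whenever $X$ is super-reflexive. Given a profile $N$, consider the following condition on $\phi$, where $\sup\emptyset=0$:
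\begin{equation}\label{eq:dini}
\int_0^\infty\omega_\phi(\lambda)\,d\lambda<\infty,\qquad
\omega_\phi(\lambda)=\sup\Big\{\frac{\phi(t)}{t^2}:\ t^2N(t)>\lambda\Big\}.
\end{equation}

\begin{theo}\label{th:dini}
Let $N$ be a profile.
\begin{itemize}
\item[(a)] If $T_X\preceq N$, then every positive function $\phi$ satisfying \eqref{eq:dini} is attainable on $X$.
\item[(b)] There is a separable super-reflexive space $X_N$ with $T_{X_N}\sim N$ on which only the functions satisfying \eqref{eq:dini} are attainable.
\end{itemize}
\end{theo}

\begin{coro}\label{cor:powers}
\begin{itemize}
\item[(a)] A Banach space $X$ has an equivalent norm with modulus of convexity of power type $2$ if and only if $T_X(t)\preceq t^{-2}$, if and only if $\Dz(B_X,t)\preceq t^{-2}$.
\item[(b)] Let $p>2$. A positive nondecreasing $\phi$ is attainable on every space with $T_X(t)\preceq t^{-p}$ if and only if $\int_0^1\phi(t)\,t^{-p-1}dt<\infty$.
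\item[(c)] For every profile $N\not\sim t^{-2}$ there is a super-reflexive space $X$ with $\NN_X\sim N$ on which $1/\NN_X$ is not attainable.
\end{itemize}
\end{coro}

For instance, $T_X(t)\preceq t^{-p}$ with $p>2$ guarantees the modulus $t^p\log^{-\alpha}(e/t)$ exactly when $\alpha>1$. The failure for $\alpha=0$ parallels Tzafriri's separation of equal-norm cotype from cotype \cite{Tz}. The special role of the exponent $2$ for equal-norm martingale type appears in \cite{Wenzel}.

Section 2 translates moduli of convexity into properties of bounded convex functions. Theorems \ref{th:main} and \ref{th:branch} are proved in Section 3. The spaces $X_N$ are built in Section 4, and Section 5 contains the proofs of Theorem \ref{th:dini} and its corollary.

\section{Convex functions and moduli of convexity}

For $0<t\le2$ the modulus of convexity of a norm is
\[
\delta(t)=\inf\Big\{1-\Big\|\frac{x+y}2\Big\|:\ \|x\|,\|y\|\le1,\ \|x-y\|\ge t\Big\}.
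\]
By a result of Figiel \cite[Corollary 11]{Figiel}, there is a universal constant $\kappa\ge1$ such that every modulus of convexity satisfies
\begin{equation}\label{eq:figiel}
\frac{\delta(s)}{s^2}\le\kappa\,\frac{\delta(t)}{t^2}\qquad(0<s\le t\le2).
\end{equation}
In particular $\delta(s)\le\kappa s^2/4$.

\begin{defi}
A function $\Delta:(0,1]\to[0,1]$ is a \emph{gain} of $X$ if there is a convex function $F:B_X\to[0,1]$ such that
\[
F(x)+\Delta(t)\le\tfrac12\big(F(x+h)+F(x-h)\big)
\]
whenever $x\pm h\in B_X$ and $\|h\|\ge t$.
\end{defi}

Since $F$ is bounded, it is enough to check that it is midpoint convex. The set of gains is convex, and it is closed under pointwise limits because $[0,1]^{B_X}$ is compact. A nonnegative function below a gain is also a gain. We put $\Delta(0)=0$.

We write $\EE$ for the average over the branches of a tree, where a branch with $n$ steps has probability $2^{-n}$. Adding up the defining inequality over a tree contained in $B_X$ gives
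\begin{equation}\label{eq:mean}
\EE\sum_s\Delta(\|h_s\|)\le1,\qquad\text{and likewise}\qquad \Delta(t)\,T_X(t)\le1 .
\end{equation}
Here and below, the sum runs over the steps of the branch.

The next lemma is standard. We include the proof to keep track of the constants.

\begin{lema}\label{lem:norms}
\begin{itemize}
\item[(a)] If $\Delta$ is a gain, there is a $2$-equivalent norm whose modulus satisfies $\delta(8t)\ge\Delta(t)/3$ for $0<t\le1/4$.
\item[(b)] If $\delta$ is the modulus of a $\gamma$-equivalent norm $\eqnorm{\cdot}$, then $\kappa^{-1}\delta(t/\gamma^2)$ is a gain, with $F=\gamma^{-2}\eqnorm{\cdot}^2$.
\end{itemize}
\end{lema}

\begin{proof}
(a) We may suppose that $F$ is even, so that $0\le F(x)-F(0)\le\|x\|$. Put $G(x)=F(x)-F(0)+\|x\|$ and $K=\{G\le1/2\}$. Then $\frac14B_X\subset K\subset\frac12B_X$, and $2K$ is the unit ball of a norm with $\|x\|\le\eqnorm{x}\le2\|x\|$.

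Let $x,y\in K$ with $\eqnorm{2x-2y}\ge8t$. Then $\|x-y\|\ge2t$, so $z=(x+y)/2$ satisfies $G(z)\le1/2-\Delta(t)$. For $\theta=\Delta(t)/2$ we get
\[
G((1+\theta)z)\le(1-\theta)G(z)+\theta G(2z)\le G(z)+2\theta\le1/2 .
\]
Hence $\eqnorm{2z}\le(1+\theta)^{-1}\le1-\Delta(t)/3$.

(b) Write $|\cdot|=\gamma^{-1}\eqnorm{\cdot}$ and $r=t/\gamma^2$. It suffices to consider $|y|\le|x|\le1$ with $|x-y|\ge2r$. With $m=(|x|+|y|)/2$,
\[
\frac{|x|^2+|y|^2}2-\Big|\frac{x+y}2\Big|^2=\Big(\frac{|x|-|y|}2\Big)^2+\Big(m^2-\Big|\frac{x+y}2\Big|^2\Big),
\]
and both terms on the right are nonnegative. If $|x|-|y|\ge r$, the first is at least $r^2/4\ge\delta(r)/\kappa$. Otherwise $x'=|y|x/|x|$ satisfies $|x'-y|\ge r$, whence $|(x+y)/2|\le m-|y|\delta(r/|y|)$. The second term is then at least $|y|^2\delta(r/|y|)\ge\delta(r)/\kappa$, by \eqref{eq:figiel}.
\end{proof}

In a super-reflexive space, a change of scale in the variable only costs a constant.

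\begin{lema}\label{lem:dilation}
Let $X$ be super-reflexive and $\Lambda\ge1$. There is $c>0$ such that $c\,\Delta(\min\{\Lambda t,1\})$ is a gain whenever $\Delta$ is a gain.
\end{lema}

\begin{proof}
Lemma \ref{lem:norms}(b), applied to a uniformly convex norm, gives a continuous convex function $U$ on $X$ whose restriction to $B_X$ has a positive gain $\Delta_0$. Put $r=1/(2\Lambda)$ and $\eta=\Delta_0(r/2)/2$. For $z\in B_X$ let $\ell_z\le U$ be an affine function with $\ell_z(z)=U(z)$. If $x\in B_X$ and $\|x-z\|\ge r$, the gain inequality at $(x+z)/2$ shows that $\ell_z(x)\le U(x)-4\eta$.

Let $F$ have gain $\Delta$, and define on $B_X$
\[
G(x)=\sup\{\ell_z(x)+\eta F(\Lambda(x-z)):\ z\in B_X,\ \|x-z\|\le2r\}.
\]
Then $U\le G\le U+\eta$, and the supremum may be restricted to $\|x-z\|<r$. Suppose that $x\pm h\in B_X$, and let $S=\frac12(G(x+h)+G(x-h))-G(x)$. If $\|h\|\le r$, each $z$ with $\|x-z\|<r$ can be used for both $x+h$ and $x-h$. Therefore $S\ge0$, and $S\ge\eta\Delta(u)$ for every $0<u\le\Lambda\|h\|$. If $\|h\|>r$, then $S\ge\Delta_0(r/2)-\eta=\eta$. So the function $G/2$ works, with $c=\eta/2$.
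\end{proof}

\begin{coro}\label{cor:gain}
Let $X$ be super-reflexive.
\begin{itemize}
\item[(a)] A positive function $\phi$ is attainable if and only if $c\phi$ is a gain for some $c>0$.
\item[(b)] $\NN_X(t/\Lambda)\preceq\NN_X(t)$ for every $\Lambda\ge1$.
\item[(c)] $\NN_X$ is equivalent to a profile.
\end{itemize}
\end{coro}

\begin{proof}
For (a), combine Lemma \ref{lem:norms} with Lemma \ref{lem:dilation}, taking $\Lambda=8$ in one direction and $\Lambda=\gamma^2$ in the other. By (a) and Lemma \ref{lem:norms}, some $2$-equivalent norm is uniformly convex, so $\NN_X$ is finite.

For (b), start from a $2$-equivalent norm with modulus $\delta$. Apply Lemma \ref{lem:norms}(b), then Lemma \ref{lem:dilation} with $32\Lambda$, and then Lemma \ref{lem:norms}(a). This yields a $2$-equivalent norm with $\delta'(t/\Lambda)\ge c\,\delta(t)$ for $t\le1/4$, where $c$ does not depend on the initial norm. The values $t>1/4$ follow by monotonicity.

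For (c), put $N(t)=t^{-2}\sup_{s\ge t}s^2\NN_X(s)/\NN_X(1)$. Then $N\sim\NN_X$ by \eqref{eq:figiel}, and $\NN_X$ is equivalent to a submultiplicative function by \cite[Theorem 1.2]{Raja}.
\end{proof}

\section{Trees and renormings}

Throughout this section $\phi:[0,1]\to[0,\infty)$ is nondecreasing and $\phi(0)=0$. The \emph{weight} of a branch is $\sum_s\phi(\|h_s\|)$. Let $W_X(\phi)$ be the supremum of the least weight of a branch, taken over the trees in $B_X$ all of whose steps satisfy $\phi(\|h_s\|)>0$. For the indicator function of $[t,1]$ this number is $T_X(t)$. Theorems \ref{th:main} and \ref{th:branch} will both follow from the next estimate.

\begin{theo}\label{th:key}
Suppose that $0<W=W_X(\phi)<\infty$. Then $X$ has a gain $\Delta$ such that
\[
\Delta(119t)\ge\frac{\phi(t)}{4W}\qquad(0<t\le1/119).
\]
Hence there is a $2$-equivalent norm with $\delta(952t)\ge\phi(t)/(12W)$ for $0<t\le1/476$.
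\end{theo}

The hypothesis on the dimension enters through the following lemma.

\begin{lema}\label{lem:plane}
For $0<t\le1$ we have $T_X(t)\ge1/(4t^2)$, and so $\phi(t)\le4t^2W_X(\phi)$.
\end{lema}

\begin{proof}
A two-dimensional subspace of $X$ has a Euclidean norm with $\|x\|\le|x|\le\sqrt2\|x\|$. Start at $0$, and at each node take a step orthogonal to the current position with $|h_s|=\sqrt2\,t$. The steps have norm at least $t$, and $|x_s|^2=2nt^2$ after $n$ steps. Since also $T_X(t)\ge1$, we obtain $T_X(t)\ge\max\{1,\lfloor1/(2t^2)\rfloor\}\ge1/(4t^2)$. Finally, $\phi(t)T_X(t)\le W_X(\phi)$.
\end{proof}

Put $\psi(t)=\phi(t/17)$. We assume that $\psi(1)>0$, since Theorem \ref{th:key} is trivial otherwise. The tree with a single step of norm one shows that $\psi(1)\le\phi(1)\le W$.

For a unit vector $v$ let $|h|_v=\operatorname{dist}(h,\mathbb Rv)$. A tree in $B_X$ is \emph{$v$-admissible} if $\psi(|h_s|_v)>0$ for all its steps, and the \emph{$v$-weight} of a branch is $\sum_s\psi(|h_s|_v)$.

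We now pass from the lightest branch to the average. The idea is to deform a tree along a line, so that its light branches end closer to the origin, where there is room to start again.

\begin{lema}\label{lem:steer}
There is a unit vector $v$ such that every $v$-admissible tree has average $v$-weight less than $2W$.
\end{lema}

\begin{proof}
Put $M=2W$, and suppose that for each unit vector $v$ there is a $v$-admissible tree $(x_s)$ with average $v$-weight at least $M$. Let $a_s$ be the average $v$-weight of the subtree rooted at $s$, so that $a_s=0$ at the leaves and
\[
a_s=\psi(|h_s|_v)+\tfrac12(a_{s+}+a_{s-})
\]
at the other nodes. Passing to the subtree rooted at a deepest node with $a_s\ge M$, we may assume that $a_s<M$ for $s\ne\emptyset$ and $M\le a_\emptyset\le2M$. Let $w_s$ be the $v$-weight of the path from the root to $s$. The numbers $m_s=w_s+a_s-a_\emptyset$ form a real-valued tree with $m_\emptyset=0$. They satisfy
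\begin{equation}\label{eq:ms}
-2M\le m_s\le w_s\ \text{ at all nodes},\qquad m_s\le w_s-M\ \text{ at the leaves}.
\end{equation}

Given $z\in X$, choose a unit vector $v$ with $z=\|z\|v$, take the corresponding tree, and define
\[
y_s=(x_s-x_\emptyset)+\Big(\|z\|+\frac{3m_s}M\Big)v .
\]
This is a tree with root $z$. Its step at $s$ differs from $h_s$ by a multiple of $v$, so it has norm at least $|h_s|_v$. We give this step the \emph{credit} $\psi(|h_s|_v)$. By \eqref{eq:ms},
\begin{align*}
\|y_s\|&\le\max\{8,\ \|z\|+2+3w_s/M\}&&\text{at all nodes},\\
\|y_s\|&\le\max\{8,\ \|z\|-1+3w_s/M\}&&\text{at the leaves}.
\end{align*}
At each leaf add one more step, equal to $v$, with credit $\psi(1)$. Call the resulting tree the \emph{block} at $z$. If $w$ denotes the credit earned from $z$, the nodes of the block have norm at most $\max\{9,\|z\|+2+3w/M\}$, and its leaves have norm at most $\max\{9,\|z\|+3w/M\}$.

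Now take the block at $0$, attach to each of its leaves the block at that point, and continue in the same way. Stop each branch at the first node where the total credit $w$ is at least $M$. Blocks are finite, and crossing one of them earns at least $\psi(1)>0$, so we get a finite tree. By induction, the roots of the blocks have norm at most $9+3w/M$, and all the nodes have norm at most $11+3w/M$. Since $w\le M+\psi(1)\le2M$, the tree lies in $17B_X$.

Divide it by $17$. We obtain a tree in $B_X$ in which $\phi$ of the norm of each step is at least the credit of that step, which is positive. All its branches have weight at least $M>W$, a contradiction.
\end{proof}

The rest of the proof follows the scheme of Enflo and Pisier, who define a function by optimizing over trees. For envelopes of functions that are convex only above a given scale, compare \cite{GR}.

\begin{proof}[Proof of Theorem \ref{th:key}]
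Fix $v$ as in Lemma \ref{lem:steer}. For $x\in B_X$ let $a(x)\in[0,2W]$ be the supremum of the average $v$-weights of the $v$-admissible trees with root $x$, the tree without steps being allowed. Joining two trees gives
\begin{equation}\label{eq:a}
a(x)\ge\tfrac12\big(a(x+h)+a(x-h)\big)+\psi(|h|_v)
\end{equation}
whenever $x\pm h\in B_X$ and $\psi(|h|_v)>0$. Define
\[
b(x)=\sup\Big\{\frac1n\sum_{i=1}^na(x_i):\ n\ge1,\ x_i\in B_X,\ \frac1n\sum_{i=1}^nx_i=x\Big\}.
\]
This function is midpoint concave and takes values in $[0,2W]$.

Let $0<t\le1/119$ with $\phi(t)>0$, and put $u=17t$, so that $\psi(u)=\phi(t)$. Suppose that two points in a representation of $x$ satisfy $|x_i-x_j|_v\ge2u$. Replacing both by their midpoint increases $\sum a(x_i)$ by at least $2\psi(u)$, by \eqref{eq:a}. This can happen only finitely many times. Hence $b(x)$ can be computed with representations such that $|x_i-x|_v<2u$ for all $i$.

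Suppose that $x\pm h\in B_X$ and $|h|_v\ge3u$. Take such representations $(y_i)$ of $x+h$ and $(z_i)$ of $x-h$. By repeating terms we may give them the same length. Then $|y_i-z_i|_v\ge2u$, and the points $(y_i+z_i)/2$ represent $x$. So \eqref{eq:a} yields
\begin{equation}\label{eq:b}
b(x)\ge\tfrac12\big(b(x+h)+b(x-h)\big)+\phi(t).
\end{equation}

Choose $v^*\in X^*$ with $\|v^*\|=v^*(v)=1$. Then $\|h\|\le2|h|_v+|v^*(h)|$ for every $h\in X$. The function
\[
F(x)=\frac12\Big(v^*(x)^2+1-\frac{b(x)}{2W}\Big)
\]
is midpoint convex, maps $B_X$ into $[0,1]$, and does not depend on $t$. If $\|h\|\ge119t=7u$, then either $|h|_v\ge3u$ or $|v^*(h)|\ge u$. In the first case $\frac12(F(x+h)+F(x-h))-F(x)\ge\phi(t)/(4W)$ by \eqref{eq:b}. In the second, this quantity is at least $u^2/2\ge t^2\ge\phi(t)/(4W)$ by Lemma \ref{lem:plane}. This proves the first assertion, and the second follows from Lemma \ref{lem:norms}(a).
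\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\delta$ is the modulus of a $2$-equivalent norm, Lemma \ref{lem:norms}(b) and \eqref{eq:mean} give $\delta(t)T_X(4t)\le\kappa$. This is the first inequality. Theorem \ref{th:key}, applied to the indicator function of $[t/1000,1]$, shows that $\NN_X(t)\le12T_X(t/1000)$ for $0<t\le1$. By Corollary \ref{cor:gain}(b) we conclude that $\NN_X\sim T_X$.

An open half-space containing $x_s$ contains one of the points $x_s\pm h_s$. Thus, in a tree whose steps have norm at least $t$, a node that lies $j$ steps above all its leaves survives $j$ removals of slices. Hence $T_X(t)\le\Dz(B_X,t)$. Lancien's inequality $\Dz(B_X,t)\le\Sz(B_{L^2(X)},t/2)$ (see \cite{Lancien2} or \cite[Section 3]{GLR}), Theorem \ref{th:GLR} and Corollary \ref{cor:gain}(b) now give
\[
T_X(t)\le\Dz(B_X,t)\le\Sz(B_{L^2(X)},t/2)\preceq\NN_X(t)\preceq T_X(t).
\]
Since $\Sz(B_{L^2(X)},t)\sim\NN_X(t)$, all the stated equivalences follow.
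\end{proof}

\begin{proof}[Proof of Theorem \ref{th:branch}]
If $\phi$ is attainable, then $X$ is super-reflexive and some $c\phi$ is a gain. By \eqref{eq:mean}, every tree in $B_X$ has a branch of weight at most $1/c$.

Conversely, the condition implies $0<W_X(\phi)\le C$. Theorem \ref{th:key} provides a uniformly convex norm, so $X$ is super-reflexive. By Lemma \ref{lem:dilation} with $\Lambda=119$, a multiple of $\phi(\min\{t,1/119\})$ is a gain. This function is equivalent to $\phi$, and Corollary \ref{cor:gain}(a) applies.
\end{proof}

\section{Spaces with a prescribed tree index}

We need a space whose trees obey the bound $N$ at each scale, while a single tree reaches that bound at many scales simultaneously. Fix a profile $N$ such that $\mu(t)=t^2N(t)$ is unbounded. Note that $\mu(st)\le A\mu(s)\mu(t)$. Let $\beta\ge4$ be a power of $2$ such that $\mu(t/2)\le\beta\mu(t)$ for all $t$. For $k\ge0$ let $\tau_k$ be the largest number $2^{-j}$, $j\ge0$, with $\mu(\tau_k)\ge\beta^k$. Then
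\begin{equation}\label{eq:tau}
\tau_0=1,\qquad\beta^k\le\mu(\tau_k)<\beta^{k+1},\qquad\tau_{k+1}\le\tau_k/2 .
\end{equation}
The numbers $n_k=\beta^k\tau_k^{-2}$ form a strictly increasing sequence of powers of $2$, with $n_0=1$.

\begin{prop}\label{prop:example}
There is a separable Banach space $X_N$ with the following properties.
\begin{itemize}
\item[(a)] $T_{X_N}\preceq N$. In particular, $X_N$ is super-reflexive.
\item[(b)] For each $L\ge1$, its unit ball contains a tree in which every branch has, for each $1\le k\le L$, at least $n_k/2$ steps of norm at least $\tau_k/8$. Different steps are counted for different values of $k$.
\end{itemize}
\end{prop}

Fix $L\ge1$ for the moment. Let $\TT$ be the set of sequences of signs $s$ of length $|s|<n_L$. For $0\le k\le L$, let $G_k$ be the set of the nodes whose length is a multiple of $n_L/n_k$. Thus
\[
\{\emptyset\}=G_0\subset G_1\subset\dots\subset G_L=\TT,
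\]
and we let $G_{-1}$ be empty. Functions $x:\TT\to\mathbb R$ are extended by zero outside $\TT$, and $\|x\|_{G_k}$ denotes the $\ell^2$-norm of the restriction of $x$ to $G_k$. Define
\begin{align*}
D(y)&=\sum_{s\in\TT}|y(s)-y(s+)-y(s-)|,\\
E(\eta,x)&=\inf\{D(y):\ \|x-y\|_\infty\le\eta\},\\
\|x\|_V&=\Big(\int_0^\infty E(\eta,x)\,d\eta\Big)^{1/2}.
\end{align*}
The last integral is a convex, even and $2$-homogeneous function of $x$, so $\|\cdot\|_V$ is a seminorm. It is a tree version of the real interpolation norms between bounded variation and $\ell^\infty$ studied by Pisier and Xu \cite{PX}. Related norms on dyadic trees are used for another purpose in \cite{Stein}.

\begin{lema}\label{lem:V}
\begin{itemize}
\item[(a)] $2^{-1/2}\|x\|_\infty\le\|x\|_V\le\|x\|_2$. The indicator function $1_b$ of a branch $b$ of $\TT$ satisfies $\|1_b\|_V\le1$.
\item[(b)] If $0\le i\le j\le L$, then
$\|x\|_{G_j}\le3(n_j/n_i)^{1/2}\big(\|x\|_V+\|x\|_{G_i}\big)$.
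\end{itemize}
\end{lema}

\begin{proof}
(a) We have $\|y\|_\infty\le D(y)\le2\|y\|_1$, and therefore
\[
(\|x\|_\infty-\eta)_+\le E(\eta,x)\le2\sum_s(|x(s)|-\eta)_+ .
\]
Integration gives the two inequalities. The last assertion holds because $D(1_b)=1$ and $E(\eta,1_b)=0$ for $\eta\ge1$.

(b) Suppose first that $x$ vanishes on $G_i$. Let $0<u<n_L/n_i$, and let $A_u$ be the set of the nodes whose length is congruent to $u$ modulo $n_L/n_i$. Given $y$ with $\|x-y\|_\infty\le\eta$, put
\[
e(s)=|y(s+)|+|y(s-)|-|y(s)|+|y(s)-y(s+)-y(s-)|\ge0 .
\]
Then $\sum_{s\in\TT}e(s)=D(y)-|y(\emptyset)|\le D(y)$.

For $a\in G_i$, let $e_a$ be the sum of $e(s)$ over the extensions $s$ of $a$ with $|a|\le|s|<|a|+u$. Let $A_{u,a}$ be the set of the extensions of $a$ of length $|a|+u$. Telescoping, and using $e_a\ge0$ and $|y(a)|\le\eta$, we find
\[
e_a\ge\Big(\sum_{s\in A_{u,a}}|y(s)|-\eta\Big)_+\ge\sum_{s\in A_{u,a}}(|y(s)|-\eta)_+\ge\sum_{s\in A_{u,a}}(|x(s)|-2\eta)_+ .
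\]
The sums $e_a$ involve disjoint sets of nodes, so $\sum_{s\in A_u}(|x(s)|-2\eta)_+\le E(\eta,x)$. Integrating, we obtain $\sum_{s\in A_u}x(s)^2\le4\|x\|_V^2$. Since $G_j\setminus G_i$ is the union of fewer than $n_j/n_i$ sets $A_u$, it follows that $\|x\|_{G_j}\le2(n_j/n_i)^{1/2}\|x\|_V$.

In general, apply this to $x-x1_{G_i}$, whose $V$-norm is at most $\|x\|_V+\|x\|_{G_i}$ by (a).
\end{proof}

For $0\le k\le L$, let $Z_k$ be the space of the functions that vanish on $G_{k-1}$, with the norm
\[
\|x\|_{Z_k}=\tau_k\big(\|x\|_V+\|x\|_{G_k}\big).
\]
Let $Z^L$ be the $\ell^2$-sum of $Z_0,\dots,Z_L$. Let $X^L$ be $\mathbb R^{\TT}$ with the quotient norm given by the map $q(z_0,\dots,z_L)=z_0+\dots+z_L$. Finally, let $Z$ and $X_N$ be the $\ell^2$-sums over $L\ge1$ of the spaces $Z^L$ and $X^L$, respectively. The summands are finite-dimensional, so the induced map $q:Z\to X_N$ sends $B_Z$ onto $B_{X_N}$.

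\begin{lema}\label{lem:Q}
There are nonnegative quadratic forms $Q_d$, $d\ge0$, on $Z$ such that $Q_d(z)\le9\beta^d\|z\|^2$ and, for every $m\ge1$,
\[
\|qz\|\le\theta_m\|z\|+2\sum_{d=0}^mQ_d(z)^{1/2},\qquad\text{where }\theta_m=\sup_{i\ge0}\frac{\tau_{i+m}}{\tau_i}.
\]
\end{lema}

\begin{proof}
By Minkowski's inequality it suffices to work in each $Z^L$ and then add the forms over $L$. For $z=(z_0,\dots,z_L)$ put
\[
Q_d(z)=\sum_{0\le i\le L-d}\tau_{i+d}^2\|z_i\|_{G_{i+d}}^2 .
\]
Since $\tau_k^2n_k=\beta^k$, Lemma \ref{lem:V}(b) gives $\tau_{i+d}\|z_i\|_{G_{i+d}}\le3\beta^{d/2}\|z_i\|_{Z_i}$. This proves the bound on $Q_d$.

For $0\le d<m$ and $i+d\le L$, let $z_{i,d}=z_i1_{G_{i+d}\setminus G_{i+d-1}}$. For $i+m\le L$, let $z_{i,m}=z_i-z_i1_{G_{i+m-1}}$. Then $z_i=\sum_dz_{i,d}$ and $z_{i,d}\in Z_{i+d}$. By Lemma \ref{lem:V}(a),
\begin{align*}
\|z_{i,d}\|_{Z_{i+d}}&\le2\tau_{i+d}\|z_i\|_{G_{i+d}}\qquad(d<m),\\
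\|z_{i,m}\|_{Z_{i+m}}&\le\tau_{i+m}\big(\|z_i\|_V+2\|z_i\|_{G_{i+m}}\big)
\le\theta_m\|z_i\|_{Z_i}+2\tau_{i+m}\|z_i\|_{G_{i+m}} .
\end{align*}
For a fixed $d$, the vectors $z_{i,d}$ belong to different summands of $Z^L$. Hence the norm of $\sum_iz_{i,d}$ in $X^L$ is at most $2Q_d(z)^{1/2}$ if $d<m$, and at most $\theta_m\|z\|+2Q_m(z)^{1/2}$ if $d=m$. Summing over $d$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
(a) Given $t\in(0,1]$, let $m$ be the least integer with $\beta^m\ge A\beta^2\mu(t)$. For every $i$, \eqref{eq:tau} gives
\[
\mu(t\tau_i/2)\le A\mu(t/2)\mu(\tau_i)<A\beta^{i+2}\mu(t)\le\beta^{i+m}\le\mu(\tau_{i+m}).
\]
As $\mu$ is nonincreasing, $\theta_m\le t/2$.

Consider a tree in $B_{X_N}$ whose steps have norm at least $t$ and whose branches all have $H$ steps. Lift its leaves to $B_Z$ and take averages. We get a tree in $B_Z$ whose steps $g_s$ satisfy $\|g_s\|\le1$ and $\|qg_s\|\ge t$. By Lemma \ref{lem:Q},
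\[
t/4\le\sum_{d=0}^mQ_d(g_s)^{1/2}.
\]
The parallelogram law gives $\EE\sum_sQ_d(g_s)\le\sup_{B_Z}Q_d\le9\beta^d$. So, by Minkowski's inequality,
\[
\frac t4\sqrt H\le\sum_{d=0}^m\Big(\EE\sum_sQ_d(g_s)\Big)^{1/2}\le6\beta^{m/2}.
\]
Therefore $H\le576\,\beta^mt^{-2}\le576A\beta^3N(t)$.

(b) Let $s\in G_k$ and $z\in Z^L$. We have $z_i(s)=0$ for $i>k$. Lemma \ref{lem:V}(a), \eqref{eq:tau} and the Cauchy--Schwarz inequality give
\[
|(qz)(s)|\le\sqrt2\sum_{i\le k}\tau_i^{-1}\|z_i\|_{Z_i}\le2\tau_k^{-1}\|z\| .
\]
Thus $\|x\|_{X^L}\ge\tau_k|x(s)|/2$ for $s\in G_k$. On the other hand, $\|1_b\|_{X^L}\le\|1_b\|_{Z_0}\le2$ for every branch $b$ of $\TT$.

For $s\in\TT$ let $x_s$ be the average of the functions $\frac121_b$ over the branches $b$ through $s$. This is a tree in the unit ball of $X^L$, and $h_s(s+)=1/4$. Hence $\|h_s\|\ge\tau_k/8$ whenever the successors of $s$ lie in $G_k$. For $1\le k\le L$, each branch has $n_k-n_{k-1}\ge n_k/2$ steps that end in $G_k\setminus G_{k-1}$.
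\end{proof}

\section{Gluing norms and best modulus}

Part (a) of Theorem \ref{th:dini} follows from Theorem \ref{th:main} by averaging. The argument combines the ideas behind two results of \cite[Section 5]{GLR}, namely the quadratic case and the cotypes with a logarithmic correction. We keep the notation $\mu(t)=t^2N(t)$.

\begin{proof}[Proof of Theorem \ref{th:dini}]
(a) The space $X$ is super-reflexive because $T_X$ is finite. By Theorem \ref{th:main} and Corollary \ref{cor:gain}(b), we have $\NN_X(t/4)\preceq N(t)$. For $k\ge0$ let $J_k=\{t:\mu(t)\le2^k\}$, an interval containing $1$. If $\tau\in J_k$, some $2$-equivalent norm satisfies $\delta(\tau/4)\ge c_12^{-k}\tau^2$. By \eqref{eq:figiel} and Lemma \ref{lem:norms}(b), the function $c\,2^{-k}t^21_{[\tau,1]}(t)$ is a gain, where $c>0$ depends neither on $k$ nor on $\tau$. Taking a pointwise limit if $J_k$ has no least element, we see that
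\[
\Delta_k(t)=c\,2^{-k}t^21_{J_k}(t)
\]
is a gain.

The numbers $\alpha_k=2^k\omega_\phi(2^{k-1})$ are summable by \eqref{eq:dini}, because $\omega_\phi$ is nonincreasing. Hence a positive multiple of $\sum_k\alpha_k\Delta_k$ is a gain. Given $t$, let $k\ge0$ be the least integer with $t\in J_k$. Then $\mu(t)>2^{k-1}$, so
\[
c\,\phi(t)\le c\,t^2\omega_\phi(2^{k-1})=\alpha_k\Delta_k(t).
\]
By Corollary \ref{cor:gain}(a), $\phi$ is attainable.

(b) If $\mu$ is bounded, then $N\sim t^{-2}$, condition \eqref{eq:dini} means $\phi\preceq t^2$, and we can take $X_N=\ell^2$. Otherwise let $X_N$ be the space of Proposition \ref{prop:example}.

Let $\delta$ be the modulus of a $\gamma$-equivalent norm on $X_N$, and put $c=1/(8\gamma^2)$. Apply Lemma \ref{lem:norms}(b) and \eqref{eq:mean} to the trees of Proposition \ref{prop:example}(b), and let $L\to\infty$. We obtain
\[
\sum_{k\ge1}n_k\,\delta(c\tau_k)\le2\kappa .
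\]
Choose a positive integer $r$ with $2^{-r}\le c$. If $\mu(t)>\beta^{k+r+1}$, then $t<\tau_{k+r}\le c\tau_k$ by \eqref{eq:tau}. So \eqref{eq:figiel} gives
\[
\omega_\delta(\beta^{k+r+1})\le\kappa c^{-2}\tau_k^{-2}\delta(c\tau_k)=\kappa c^{-2}\beta^{-k}n_k\,\delta(c\tau_k).
\]
The function $\omega_\delta$ is nonincreasing and bounded by $\kappa/4$. It follows that
\[
\int_0^\infty\omega_\delta(\lambda)\,d\lambda\le C_\gamma,
\]
where $C_\gamma$ depends only on $\gamma$ and $N$. Hence every attainable function satisfies \eqref{eq:dini}.

Finally, take $\gamma=2$ and $\lambda=\mu(t)/2$. Then
\[
N(t)\delta(t)=2\lambda\,t^{-2}\delta(t)\le2\lambda\,\omega_\delta(\lambda)\le2C_2 .
\]
Thus $N\preceq\NN_{X_N}$. Together with Theorem \ref{th:main} and Proposition \ref{prop:example}(a), this shows that $T_{X_N}\sim N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
(a) Each of the three conditions implies super-reflexivity. The last two are equivalent by Theorem \ref{th:main}. If $t^2$ is attainable, then $T_X\preceq t^{-2}$ by Corollary \ref{cor:gain}(a) and \eqref{eq:mean}. The converse is Theorem \ref{th:dini}(a) with $N(t)=t^{-2}$.

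(b) Take $N(t)=t^{-p}$ and $\lambda_j=2^{j(p-2)}$, $j\ge0$. Since $\phi$ is nondecreasing,
\[
4^{j+1}\phi(2^{-j-1})\le\omega_\phi(\lambda_j)\le4\sum_{i\ge j}4^i\phi(2^{-i}).
\]
Multiply by $\lambda_j$ and sum over $j$. As $p>2$, we find that \eqref{eq:dini} is equivalent to $\sum_i2^{ip}\phi(2^{-i})<\infty$, which is the stated condition. Now apply Theorem \ref{th:dini}.

(c) The function $\mu$ is unbounded. For $\lambda\ge1$, the largest $t=2^{-j}$ with $\mu(t)>\lambda$ satisfies $\mu(t)\le\beta\lambda$, where $\beta$ is as in Section 4. Hence $\omega_{1/N}(\lambda)\ge1/(\beta\lambda)$, and $1/N$ fails \eqref{eq:dini}. The space $X_N$ has the required properties.
\end{proof}

\end{document}
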